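# Crystallization of Zeros of Successive Derivatives in Whittaker's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** If an entire function $f\not\equiv0$ and each of its derivatives vanish somewhere in the closed unit disc, then the exponential type of $f$ is at least the Whittaker constant $W=0.7377\ldots$. The value of $W$ was identified very recently by Tran Nam Trung, in a computer-assisted proof. We settle the case of equality. We show that the zeros of an extremal function crystallize: outside a set of indices of density zero, they asymptotically follow a rotation of the circle by about $\pm137.12^\circ$. This comes from a stability estimate with optimal exponents, which also covers entire functions of any finite positive order and functions analytic in a disc. We then characterize the sequences of zeros allowed by the minimal growth $f^{(n)}(0)=O(W^n)$, and show that each determines $f$ up to a factor. The proofs rest on an explicit Lyapunov function for the recursion satisfied by the Gontcharoff polynomials.

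## 1. Introduction

The zeros of the successive derivatives of a slowly growing function cannot all stay near the origin. The Whittaker constant $W$ [12] is the infimum of the exponential types $\limsup|f^{(n)}(0)|^{1/n}$ of the entire functions $f\not\equiv0$ that satisfy

$$f^{(n)}(z_n)=0,\qquad |z_n|\le1,\qquad n=0,1,2,\dots\tag{1.1}$$

for some nodes $z_n$. For real nodes, Schoenberg [9] found the corresponding constant to be $\pi/4$. For complex nodes, after work of Levinson [6], Macintyre [7, 8] proved $0.7259<W<0.7378$. Evgrafov [4] and Buckholtz [2] expressed $W$ through the growth of the Gontcharoff polynomials, and the same constant governs the analogous problem for functions analytic in a disc [3].

Macintyre's upper bound comes from the functions

$$E_q(z)=\sum_{j\ge0}q^{\binom j2}\frac{z^j}{j!},\qquad E_q'(z)=E_q(qz),\qquad |q|=1.$$

If $E_q(w)=0$, then $E_q(wz)$ has type $|w|$ and satisfies (1.1) with $z_n=q^{-n}$. Waldvogel [11] conjectured that the best of these examples gives $W$. Tran Nam Trung [10] has recently proved this, using a computer-assisted estimate for products of two integration operators.

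So a rigid rotation of the nodes is optimal. Our aim is to show that it is forced, and to find exactly how far the nodes of an extremal function can depart from it. From now on, $q=-e^{i\theta}$ with $\theta\approx42.88^\circ$ and $w$ are the numbers constructed in Lemma 2.1. We measure the distance from a rigid rotation by

$$d_k=1-|z_k|+\min_{\pm}\left(|z_k-q^{\pm1}z_{k+1}|^2+|z_{k+1}-q^{\pm1}z_{k+2}|^2\right),\qquad D_n=\sum_{k<n}d_k.$$

For $a\ge-1$ put $\tau_a(f)=\limsup\big(n!^a|f^{(n)}(0)|\big)^{1/n}$. Then $\tau_0$ is the exponential type and $1/\tau_{-1}$ is the radius of convergence. A function of order $\rho$ and type $\sigma$ has $\tau_{1/\rho-1}=(\rho\sigma)^{1/\rho}$.

**Theorem 1.1.** *There is an absolute constant $c>0$ with the following property. Let $a\ge-1$, and let $f$ be analytic in a disc centered at $0$, entire if $a>-1$, and not a polynomial. Suppose that $|z_n|\le1$ and $f^{(n)}\big((n+1)^az_n\big)=0$ for all large $n$. Then*

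$$\tau_a(f)\ \ge\ W\exp\Big(c\,\limsup_{n\to\infty}\frac{D_n}{n}\Big).\tag{1.2}$$

*In particular, if $\tau_a(f)=W$, then $d_n\to0$ along a set of density one.*

Our second result describes the extremal functions of minimal growth.

**Theorem 1.2.** *Let $|z_n|\le1$. The problem (1.1) has an entire solution $f\not\equiv0$ with $f^{(n)}(0)=O(W^n)$ if and only if, for one fixed choice of the sign,*

$$\sum_n(1-|z_n|)+\sum_n|z_n-q^{\pm1}z_{n+1}|^2<\infty.\tag{1.3}$$

*Such a solution is unique up to a constant factor, and $W^{-n}|f^{(n)}(0)|$ tends to a positive limit. Moreover, $f^{(n)}(z_nz)/f^{(n)}(0)$ converges locally uniformly to $E_q(wz)$ or to $E_{\bar q}(\bar wz)$, according to the sign.*

**Remarks.**

1. The value of $W$ is not a new result; it is due to [10]. We do not use that paper, so our argument gives a second proof that $W=|w|$. To our knowledge, the exponential factor in (1.2) and Theorem 1.2 are new.
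2. The powers in the definition of $d_k$ are optimal. Changing $\theta$ by $t$ in Macintyre's example changes the type by $O(t^2)$, by the proof of Lemma 2.1. Multiplying the nodes by $1-t$ changes it by $O(t)$.
3. By Theorem 1.1, $q$ and $\bar q$ are the only parameters for which Macintyre's example is optimal.

The proof separates moduli from phases. A quadratic norm bounds the growth of the moduli in one step by a function of the phases alone. We then construct a bounded potential whose decrease dominates this function, strictly so away from the rigid rotation. The idea of such a certificate comes from extremal norms for joint spectral radii [1] and from subactions in ergodic optimization. The form of Theorem 1.2 is modeled on sum rules in spectral theory [5]. The numerical input consists of the constants in Section 2 and elementary inequalities in one variable.

We do not know whether $\theta/\pi$ is irrational, or what the best constant $c$ is.

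Section 2 constructs the rotation, and Section 3 sets up the recursion. Section 4 treats the moduli, and Sections 5 and 6 treat the phases. The theorems are proved in Sections 7 and 8. Throughout, $x_\pm=\max(\pm x,0)$, and $c,C$ are positive absolute constants that may change from line to line.

## 2. The rigid rotation

Put $p_j=-q^{\binom j2}w^j/j!$ for $j\ge1$, so that $E_q(w)=1-\sum p_j$.

**Lemma 2.1.** *There are $q=-e^{i\theta}$ and $w=-re^{-i\gamma}$, with $\theta=42.88^\circ\pm0.02^\circ$ and $r=0.73775\pm0.00002$, such that $\sum p_j=1$ and $\sum\binom j2p_j\big/\sum jp_j$ is real.*

*Proof.* At $\theta_0=42.88^\circ$, $\gamma_0=6.47^\circ$, $r_0=0.73775$ the terms $p_j^0$ are as follows.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $10^7\operatorname{Re}p_j^0$ | 7330513 | 2358204 | 220419 | 77006 | 14650 | −968 | 167 | −8 | 1 |
| $10^7\operatorname{Im}p_j^0$ | −831319 | 1358219 | −631891 | 96464 | 10820 | −2019 | −166 | −20 | 1 |

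With $\nu_j=\binom j2-0.2764j$, this gives

$$\Big|\sum p_j^0-1\Big|<1.1\cdot10^{-5},\qquad \sum jp_j^0\approx1.30848+0.04160i,$$

$$\Big|\sum\nu_jp_j^0\Big|<5\cdot10^{-5},\qquad\sum\nu_j^2p_j^0\approx0.489-0.009i.$$

Take $\theta=\theta_0+t$ and $w=w_0e^{v-0.2764it}$, so that $p_j=p_j^0e^{jv+i\nu_jt}$. For real $|t|\le3\cdot10^{-4}$, Rouché's theorem gives a unique solution $v(t)$ of $\sum p_j=1$ in $|v|<2\cdot10^{-5}$. It satisfies

$$\operatorname{Re}v'=\operatorname{Im}\Big(\sum\nu_jp_j\Big/\sum jp_j\Big).$$

Since $\sum j|\nu_jp_j^0|<1.25$, at $t=\pm3\cdot10^{-4}$ the sum $\sum\nu_jp_j$ lies within $9\cdot10^{-5}$ of $\pm1.47\cdot10^{-4}i$. Hence $\operatorname{Re}v'$ changes sign, and we take $t$ to be one of its zeros. ∎

Macintyre's example now gives $W\le r$. Write

$$A_j=\frac{r^j}{j!},\qquad \sum jp_j=\mu e^{-i\alpha_0},\qquad e^{i\alpha_0}p_j=A_je^{i\alpha_j}=a_j+is_j.$$

Lemma 2.1 implies the exact identities

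$$\sum a_j=\cos\alpha_0,\qquad\sum ja_j=\mu,\qquad\sum js_j=\sum\binom j2s_j=0.\tag{2.1}$$

Angles are in radians from now on. The bounds on $v$ and $t$ give $\mu=1.3091\pm0.0005$, $\alpha_0=-0.0318\pm0.0004$, $0.748<\theta<0.749$, and the following values.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\alpha_j$ | −0.14470 | 0.49077 | −1.26695 | 0.86532 | 0.60439 | −2.0497 | −0.814 |
| error in $\alpha_j$ | 0.0005 | 0.0006 | 0.0011 | 0.002 | 0.0031 | 0.005 | 0.007 |
| $a_j\approx$ | 0.73004 | 0.24002 | 0.020023 | 0.008003 | 0.001499 | −0.000103 | 0.000016 |
| $s_j\approx$ | −0.10638 | 0.12826 | −0.063858 | 0.009397 | 0.001035 | −0.000199 | −0.000017 |

For $m\ge0$ define

$$\ell_m=\sum_{j\ge m+2}(j-1-m)s_j,\qquad v_m=\ell_0+\dots+\ell_m=-\sum_{j\ge m+3}\binom{j-1-m}{2}s_j,$$

where the last equality uses (2.1). We will need the bounds

$$\begin{gathered}0.0315\le v_0\le0.032,\quad -0.0112\le v_1<0,\quad |v_2|,|v_3|\le0.00035,\\ -0.043\le\ell_1\le-0.0427,\quad0.0107\le\ell_2\le0.01085,\quad|\ell_3|\le0.0006,\\ 0.0209\le\ell_1-s_3\le0.0211,\qquad |v_m|\le2A_{m+3},\ \ |\ell_m|\le2A_{m+2}\quad(m\ge4).\end{gathered}\tag{2.2}$$

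## 3. Gontcharoff polynomials: the setup

The value at the origin of the $N$th Gontcharoff polynomial is

$$Q_N(z_0,\dots,z_{N-1})=\sum_{0=k_0<k_1<\dots<k_l=N}\ \prod_{i=1}^l\left(-\frac{z_{k_{i-1}}^{\,k_i-k_{i-1}}}{(k_i-k_{i-1})!}\right),\qquad Q_0=1.\tag{3.1}$$

Our main estimate is the following.

**Proposition 3.1.** *For any nodes in the closed unit disc, $|Q_N|\le Cr^{-N}e^{-cD_N}$.*

Until Section 7, all nodes lie on the unit circle. Put $\zeta_k=z_{N-k}$ and $b_k=Q_k(z_{N-k},\dots,z_{N-1})$, with $b_k=0$ for $k<0$. Splitting off the first factor in (3.1) gives

$$b_k=-\sum_{j\ge1}\frac{\zeta_k^j}{j!}\,b_{k-j},\qquad1\le k\le N.$$

Write $r^kb_k=B_ke^{i\beta_k}$ with $B_k\ge0$, choosing $\beta_k$ arbitrarily when $b_k=0$. Define $\chi_k\in(-\pi,\pi]$ and $\psi_k$ by

$$e^{i\chi_k}=-e^{i(\beta_k-2\beta_{k-1}+\beta_{k-2})},\qquad e^{i\psi_k}=-\zeta_ke^{i(\beta_{k-1}-\beta_k)}.$$

Let $\epsilon_k=\pm1$ be the sign of $\chi_k$, with $\epsilon_k=1$ if $\chi_k=0$. Choose $\xi_k\equiv\epsilon_k\psi_k+\gamma\pmod{2\pi}$ so that $|\alpha_1+\xi_k|\le\pi$.

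Divide the recursion by $e^{i\beta_k}$, and express $\beta_{k-j}-\beta_k$ through $\beta_{k-1}-\beta_k$ and second differences. Conjugate if $\epsilon_k=-1$, multiply by $e^{i\alpha_0}$, and take real parts. The result is

$$B_k\cos\alpha_0=\sum_{j\ge1}A_j\cos\Big(\alpha_j+j\xi_k+\sum_{m=0}^{j-2}(j-1-m)(\epsilon_k\chi_{k-m}-\theta)\Big)B_{k-j}.\tag{3.2}$$

The definitions also give

$$\zeta_k/\zeta_{k-1}=-e^{i(\chi_k+\psi_k-\psi_{k-1})}.\tag{3.3}$$

At a given step $k$, denote the $j$th coefficient in (3.2) by $a_j+\Delta_j$. If $\Delta_1$ or $\Delta_2$ is below $-1/4$, replace it by $-1/4$. Since $B_{k-j}\ge0$, we obtain

$$B_k\cos\alpha_0\le\sum(a_j+\Delta_j)B_{k-j},\qquad|a_j+\Delta_j|\le A_j,\qquad\Delta_1,\Delta_2\ge-\tfrac14.\tag{3.4}$$

Set $\varphi_j(\Delta)=\Delta+K_j\Delta^2$, where

$$(K_1,\dots,K_5)=(0.6,\ 1.2,\ 2.4,\ 11,\ 50),\qquad K_j=200\cdot8^{j-6}\quad(j\ge6).$$

On the range (3.4), each $\varphi_j=\varphi_j(\Delta_j)$ is increasing, and

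$$\begin{gathered}\varphi_1\le0.0078,\quad\varphi_2\le0.0335,\quad\varphi_3\le0.0523,\\ \varphi_4\le0.00458,\quad\varphi_5\le0.00034,\quad\sum_{j\ge6}\varphi_j\le0.00037.\end{gathered}\tag{3.5}$$

In particular, $\sum_{j\ge4}\varphi_j\le0.0053$ and $\sum_{j\ge3}\varphi_j\le0.0576$. Finally, let

$$\sigma_k=\max\Big\{\sum_j\varphi_j(\Delta_j),\ -0.109\Big\}.$$

## 4. Estimates for the moduli

Put $\pi_i=\sum_{j>i}a_j$, so that $\pi_0=\cos\alpha_0$ and $\sum_{i\ge0}\pi_i=\mu$. For $j\ge1$ let

$$c_j=\frac{0.48}{K_j},\qquad \kappa_{j+1}=\frac{c_j}{4}+0.7\pi_{j-1}>0.$$

Then $\sum c_j\approx1.456$ and $\kappa:=1+\sum_{j\ge2}\kappa_j\in[2.28,2.281]$. Define

$$S_k=\frac1\mu\sum_{i\ge0}\pi_iB_{k-i},\qquad\mathcal N_k^2=S_k^2+\sum_{j\ge2}\kappa_j(B_{k+1-j}-S_k)^2.$$

**Proposition 4.1.** *We have $\mathcal N_k\le e^{\sigma_k/\mu}\mathcal N_{k-1}$ and $B_k\le C\mathcal N_k$.*

*Proof.* The second claim follows from $\sum\pi_i(B_{k-i}-S_k)=0$ and Cauchy–Schwarz.

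For the first, increase the $\Delta_j$ if necessary so that $\sum\varphi_j=\sigma_k$. Then $\Delta_1$ and $\Delta_2$ cannot both be below $-0.1$, and so $\sum K_j\Delta_j^2\le0.081+0.0235$. Put

$$t=\frac{\sigma_k}{\mu}\in[-0.084,0.076],\qquad \rho=\frac1\mu\sum K_j\Delta_j^2\le0.08,\qquad s=\sum\Delta_j=\mu(t-\rho).$$

Let $\lambda=2t+1.885t^2$ and $\omega=1+1.4\lambda$. Since $1+\lambda\le e^{2t}$, it suffices to prove $\mathcal N_k^2\le(1+\lambda)\mathcal N_{k-1}^2$.

Write $S=S_{k-1}$, $I=S_k-S$ and $h_j=B_{k-j}-S$. Then $\sum_{j\ge1}\pi_{j-1}h_j=0$, and

$$\mathcal N_k^2=(S+I)^2+\sum_{j\ge1}\kappa_{j+1}(h_j-I)^2.$$

By Cauchy–Schwarz, $h_1^2\le0.311\sum_{j\ge2}|\pi_{j-1}|h_j^2$. We also have

$$(1+\lambda)\kappa_j-\kappa_{j+1}-0.311(\kappa_2+\omega c_1)|\pi_{j-1}|\ge\omega c_j,\qquad j\ge2.$$

This is linear in $\lambda$, so it is enough to check it at $\lambda=\pm0.17$. For $j\le6$ use $\kappa_2,\dots,\kappa_7\approx0.8996,\ 0.2886,\ 0.0706,\ 0.0175,\ 0.00339,\ 0.00054$. For $j\ge7$ use $|\pi_{j-2}|\le0.84c_j$. Consequently,

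$$(1+\lambda)\mathcal N_{k-1}^2-\mathcal N_k^2\ \ge\ \lambda S^2-2I(S-L)-\kappa I^2+\omega\|h\|^2,\tag{4.1}$$

where $\|h\|^2=\sum_{j\ge1}c_jh_j^2$ and $L=\sum\kappa_{j+1}h_j=\frac14\sum c_jh_j$.

The right side of (4.1) is concave in $I$, and $I$ is affine in $B_k$. We therefore need to consider only the two extreme values of $B_k$.

*1. The value $B_k=0$.* Here $I=-pS+Y$ with $p=\pi_0/\mu\approx0.7635$. The linear relation among the $h_j$ lets us write

$$Y=-\frac1\mu\sum(a_j-0.73\pi_{j-1})h_j,\qquad L=\sum\Big(\frac{c_j}{4}-0.2\pi_{j-1}\Big)h_j.$$

Thus $|Y|\le0.054\|h\|$ and $|L|\le0.135\|h\|$. Since $\lambda\ge-0.155$ and $2p-\kappa p^2\ge0.196$, the right side of (4.1) is at least

$$0.041S^2-0.288|S|\,\|h\|+0.76\|h\|^2\ge0.$$

*2. Equality in (3.4).* Here $\mu I=sS+\sum\Delta_jh_j$. We may assume that $Z=\sum\Delta_j^2/c_j=\mu\rho/0.48$ is positive, since otherwise $I=\lambda=0$. Put

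$$\tilde h_j=h_j+\frac I{4\omega},\qquad\tilde\mu=\mu+\frac s{4\omega},\qquad\tilde\kappa=\kappa+\frac{\sum c_j}{16\omega}.$$

Then $\tilde\mu I-sS=\sum\Delta_j\tilde h_j$, and the right side of (4.1) equals

$$\lambda S^2-2IS-\tilde\kappa I^2+\omega\|\tilde h\|^2\ \ge\ \lambda S^2-2IS-\tilde\kappa I^2+\frac\omega Z(\tilde\mu I-sS)^2.$$

The coefficient of $I^2$ on the right is positive, because $\omega\tilde\mu^2/Z>5>\tilde\kappa$. So this form in $(S,I)$ is nonnegative provided that

$$\omega(\lambda\tilde\mu^2-2\tilde\mu s-\tilde\kappa s^2)-(1+\tilde\kappa\lambda)Z\ge0.$$

Divided by $\mu^2$, the left side is $C_0t^2+C_1\rho-C_2\rho^2$. With $b=(\sum c_j-\lambda/\omega)/16$, the coefficients are

$$C_0=(1.885-\kappa)\omega+\tfrac12+0.9425t-b,\qquad C_2=\kappa\omega+\tfrac12+b,$$

$$C_1=2\omega(1+\kappa t)-0.9425t^2+2bt-\frac{1+\tilde\kappa\lambda}{0.48\mu}.$$

On $[-0.084,0.076]$, the function $C_0$ is concave and exceeds $0.002$ at both ends. The function $C_1-0.08C_2$ is increasing and exceeds $0.04$ at the left end. This completes the proof. ∎

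## 5. Estimates for the phases: preliminary bounds

### 5.1. Inequalities in one variable

Let $y_*=2\alpha_2-\alpha_1\approx1.126$, and define

$$\Phi_j(y)=\varphi_j(A_j\cos y-a_j),\qquad G_j(x)=\Phi_j(\alpha_j+x)+s_jx,\qquad J(x)=\Phi_3(\pi-x),$$

$$M(u)=\min\{(0.015u-0.004)_+,\ 0.0145\}.$$

Note that $G_j(0)=G_j'(0)=0$.

**Lemma 5.1.** *Each function in the table is at most the stated bound on the stated interval.*

| Function | Interval | Bound | Supremum (location) |
|---|---|---|---|
| $G_1/x^2$ | $[-0.72,0]$ | $-0.26$ | $-0.2640\ (-0.72)$ |
| $G_1/x^2$ | $[0,1.01]$ | $-0.31$ | $-0.3148\ (1.01)$ |
| $G_2/x^2$ | $[-1.52,0]$ | $-0.098$ | $-0.1003\ (0)$ |
| $G_2+0.12x^2$ | $[-1.52,0]$ | $0.0005$ | $0.00042\ (-0.26)$ |
| $G_2/x^2$ | $[0,0.5]$ | $-0.066$ | $-0.0673\ (0.5)$ |
| $G_2/x^2$ | $[0,0.95]$ | $-0.035$ | $-0.0361\ (0.95)$ |
| $G_2+0.029x^2-0.0107x$ | $[0.5,0.95]$ | $-0.0145$ | $-0.0149\ (0.5)$ |
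| $G_2$ | $[0.95,1.12]$ | $-0.031$ | $-0.0317\ (1.12)$ |
| $G_3/x^2$ | $[-0.75,0]$ | $0.0085$ | $0.00841\ (-0.75)$ |
| $G_3/x^2$ | $[0,0.35]$ | $0$ | $-0.0002\ (0)$ |
| $G_3/(x-0.35)^2$ | $(0.35,1.5]$ | $-0.033$ | $-0.0341\ (1.15)$ |
| $G_3+0.0211x$ | $[0,1.5]$ | $0.0098$ | $0.00969\ (0.69)$ |
| $G_4/x^2$ | $[-1.5,0]$ | $-0.003$ | $-0.00303\ (0)$ |
| $G_4+0.0021(x-0.6)_+$ | $[0,0.7]$ | $0$ | $0\ (0)$ |
| $(G_4+0.0021(x-0.6))/(x-0.7)^2$ | $(0.7,\infty)$ | $0.0038$ | $0.00367\ (2.1)$ |
| $G_5/x^2$ | $[-1,1]$ | $-0.00038$ | $-0.00040\ (1)$ |
| $G_5-0.00021x-0.0014(x-1.5)_+$ | $[1,\infty)$ | $-0.00045$ | $-0.00061\ (1)$ |
| $J-0.0204x^2$ | $\mathbb R$ | $-0.0687$ | $-0.06880\ (0)$ |
| $J-0.055x$ | $[0.76,\infty)$ | $-0.0988$ | $-0.0991\ (0.76)$ |
| $J-0.0426(x-y_*)-M(x-y_*)$ | $[0.76,\infty)$ | $-0.036$ | $-0.0366\ (2.57)$ |
| $\Phi_1+0.075x$ | $[0,0.87]$ | $0.0117$ | $0.01154\ (0.10)$ |
| $\Phi_1+0.3x$ | $[0,0.87]$ | $0.0725$ | $0.0719\ (0.46)$ |
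| $\Phi_2+0.045x$ | $[0,1.61]$ | $0.037$ | $0.03683\ (0.155)$ |
| $\Phi_2+0.15x$ | $[0,1.61]$ | $0.0755$ | $0.0749\ (0.61)$ |

*Proof.* After clearing denominators, each row compares a shift of $\Phi_j$ with a piecewise quadratic function. By (3.5), only a bounded interval needs attention. The second derivative

$$\Phi_j''(y)=-A_j(1-2K_ja_j)\cos y-2K_jA_j^2\cos2y$$

is quadratic in $\cos y$. Solving a quadratic equation therefore splits the interval into pieces on which the difference of the two sides is convex or concave. It remains to evaluate at the endpoints, and at the critical point of each concave piece that has one.

The last column records the outcome for the central values of $r$ and $\alpha_j$. The errors allowed in Section 2 move each entry by less than its distance to the bound. The one exception is the entry equal to $0$, which is exact. ∎

### 5.2. The first two terms

Fix a step $k$, and write

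$$\delta=|\chi_k|-\theta,\qquad x_1=\xi_k,\qquad x_2=2x_1+\delta,\qquad u=2x_2-x_1,$$

$$y_1=\alpha_1+x_1,\qquad y_2=\alpha_2+x_2,\qquad y=2y_2-y_1=y_*+u.$$

The relations $\alpha_2=2\alpha_1+\theta-\alpha_0$ and $\alpha_3=y_*+\theta-\pi$ give

$$|\chi_k|=y_2-2y_1+\alpha_0,\qquad\varphi_3(\Delta_3)=J(y+\epsilon_k\chi_{k-1}).\tag{5.1}$$

Call the step *good* if $P:=\varphi_1(\Delta_1)+\varphi_2(\Delta_2)>-0.167$, and *bad* otherwise.

**Lemma 5.2.** *At a good step, $P=\Phi_1(y_1)+\Phi_2(y_2)$, with $|y_1|<0.863$ and $-1.02<y_2<1.609$. In particular, $x_1\in[-0.72,1.01]$ and $x_2\in[-1.52,1.12]$. Also $\delta\le1.33$.*

*Proof.* By (3.5), $\Delta_1,\Delta_2>-1/4$. Hence no replacement was made, $|y_1|<0.863$, and $\cos y_2>-0.038$. By (5.1), $-1.7<y_2<4.9$, so either $|y_2|<1.609$ or $y_2>4.67$.

If $y_2>4.67$, then (5.1) gives $y_1>0.74$. If $y_2\le-1.02$, it gives $y_1\le-0.52$. In both cases $P<-0.167$, a contradiction.

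Finally, (5.1) and Lemma 5.1 give $P+0.15|\chi_k|\le0.0725+0.0755+0.15\alpha_0$. Thus $|\chi_k|<2.07$. ∎

Introduce

$$H(\delta)=0.02\delta_+^2+0.028\delta_-^2,$$

$$R=G_1(x_1)+G_2(x_2)+H(\delta)-\ell_2x_2,\qquad U=P+v_0\delta+0.02\delta_+^2.$$

**Lemma 5.3.** *At a good step,*

$$G_1(x_1)+G_2(x_2)+H(\delta)+0.002\delta^2+0.008x_1^2+0.024(x_2)_-^2\le-c(x_1^2+\delta^2),\tag{5.2}$$

$$R\le0.0006-M(u),\qquad R\le0.0041-0.027(u+0.34)_-^2,\tag{5.3}$$

$$U\le R+\ell_1u,\qquad U\le0.0216,\qquad U\le0.0231+0.055y.\tag{5.4}$$

*Proof.* We use Lemma 5.1 throughout. Let $X=(x_2)_+$, $Y=(x_1)_-$, $X'=(x_2)_-$ and $Y'=(x_1)_+$. Then

$$\delta_+\le X+2Y,\qquad \delta_-\le X'+2Y',\qquad u=(2X+Y)-(2X'+Y').$$

Suppose that $X\ge0.95$. If $x_1\ge0$, then $\delta\le1.12$. If $x_1<0$, then $P>-0.167$ gives $0.128X+0.106Y<0.136$, so $\delta\le1.07+1.2Y$. In both cases, Cauchy–Schwarz yields

$$\delta_+^2\le42.7\,(0.031+0.25Y^2)\qquad(X\ge0.95).\tag{5.5}$$

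For $X\le0.95$ we use instead $\delta_+^2\le44.6(0.035X^2+0.25Y^2)$. Together with $\delta_-^2\le27(0.074X'^2+0.3Y'^2)$, these bounds give (5.2).

Next, split $R=R_++R_-$, where $R_+=G_1(-Y)+G_2(X)+0.02\delta_+^2-\ell_2X$. We claim that $R_+\le-M(2X+Y)$. For $X\ge0.95$, (5.5) gives $R_+\le-0.0145$. In general,

$$R_+\le G_2(X)-0.0107X+0.02X^2+0.08XY-0.18Y^2\le G_2(X)-0.0107X+0.029X^2.$$

This is at most $-0.0145$ for $0.5\le X\le0.95$, and at most $0$ for $X\le0.5$. In the latter range, maximizing over $Y$ also gives

$$R_++0.015(2X+Y)\le0.00032+0.0227X-0.037X^2\le0.004.$$

The claim follows.

For $R_-=G_1(Y')+G_2(-X')+0.028\delta_-^2+\ell_2X'$, maximizing over $Y'$ gives

$$R_-\le\ell_2X'-0.054X'^2\le0.0006.$$

Since $\delta_-\le\theta$, we also have $0.028\delta_-^2\le0.021(X'+2Y')$. Completing squares,

$$R_-\le0.0005+0.03185X'-0.12X'^2+0.042Y'-0.31Y'^2\le0.0041-0.027(2X'+Y'-0.34)_+^2.$$

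This proves (5.3).

By (2.1), $v_0\delta=s_1x_1+s_2x_2+\ell_1u-\ell_2x_2$. Hence $U=R+\ell_1u-0.028\delta_-^2$, which gives the first bound in (5.4). As $R_+\le0$ and $\ell_1<0$, it also gives

$$U\le0.0005+0.09685X'-0.12X'^2+0.043Y'-0.31Y'^2\le0.0216.$$

Finally, $0.02\delta_+^2\le(0.065-v_0)|\chi_k|$. By (5.1),

$$U-0.055y\le\big(\Phi_1(y_1)-0.075y_1\big)+\big(\Phi_2(y_2)-0.045y_2\big)+0.065\alpha_0-v_0\theta.$$

The right side is at most $0.0117+0.037-0.0256=0.0231$. ∎

### 5.3. The distant terms

A *run* is a maximal string of consecutive good steps with the same sign $\epsilon_k$. Suppose that $k$ is the $n$th step of its run. Put $\delta_m=|\chi_{k-m}|-\theta$ for $0\le m<n$, and $\delta_m=0$ for $m\ge n$. Define

$$x_j=j\xi_k+\sum_{m=0}^{j-2}(j-1-m)\delta_m,\qquad\Gamma_j=\varphi_j(\Delta_j)+s_jx_j.$$

By (3.2), $\Gamma_j=G_j(x_j)$ for $j\le n+1$. Note that $x_3=u+\delta_1$, and set $g=x_4-2x_3=\delta_2-x_2$. From (2.1) and the definition of $\ell_m$,

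$$\sum_js_jx_j=\sum_{m\ge0}\ell_m\delta_m=s_1x_1+s_2x_2+\ell_1x_3-\ell_2x_2+\sum_{m\ge2}\ell_m\delta_m.\tag{5.6}$$

We fix two sequences of constants:

$$\eta_1=\eta_2=0.0016,\qquad\eta_3=0.0026,\qquad\eta_m=0.0016\cdot4^{4-m}\quad(m\ge4),$$

$$e_1=0.0185,\qquad e_2=0.0027,\qquad e_3=0.0006,\qquad e_n=0.0001\cdot8^{4-n}\quad(n\ge4).$$

**Lemma 5.4.** *If $n\ge3$, then*

$$\sum_{j\ge5}\Gamma_j\le0.0021(x_4-0.6)_++0.00035g_+^2+0.002\delta_0^2+0.008x_1^2+\sum_{m\ge1}\eta_m\delta_m^2+e_{n-1}-e_n.$$

*Proof.* Let $T=0.87\sum_{j\ge6}A_j(x_j-x_5)^2$. We first show that

$$\sum_{j\ge5}\Gamma_j\le0.0014(x_5-1.5)_++T+e_{n-1}-e_n.\tag{5.7}$$

We have $\sum_{j\ge6}A_j\le0.00025$. The number $\bar s=\sum_{j\ge6}s_j$ lies in $[-0.00022,-0.00021]$, and $s_5+\bar s$ lies in $[0.0008,0.00083]$. By (3.5) and $|x|\le0.87x^2+0.29$,

$$\sum_{j\ge6}\Gamma_j\le0.00045+\bar sx_5+T.\tag{5.8}$$

If $n=3$ or $x_5\le-1$, add $\Gamma_5\le0.00034+s_5x_5$ to obtain (5.7). If $n\ge4$ and $x_5\ge1$, or if $n=4$ and $|x_5|\le1$, add the corresponding bound for $G_5$ from Lemma 5.1.

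There remains the case $n\ge5$, $|x_5|\le1$. For $j\ge6$ we have $K_jA_j\le0.045$. By Taylor's formula, $\Gamma_j\le0.55A_jx_j^2$ for $6\le j\le n+1$. For $j\ge n+2$,

$$\Gamma_j\le A_j(2.2+|x_j|)\le0.55A_jx_j^2+2.7A_j.$$

Now $0.55\sum_{j\ge6}A_jx_j^2\le0.00038x_5^2+T\le T-G_5(x_5)$, and $2.7\sum_{j\ge n+2}A_j\le e_{n-1}-e_n$. This proves (5.7).

Since $x_5=1.5x_4+0.5g+\delta_3$, we have

$$0.0014(x_5-1.5)_+\le0.0021(x_4-0.6)_++0.0007(g-0.5)_++0.0014(\delta_3-0.35)_+.$$

The last two terms are at most $0.00035g_+^2+0.001\delta_3^2$. Moreover,

$$x_j-x_5=(j-5)\big((x_1+\delta_0)+\delta_1+\delta_2+\delta_3\big)+\sum_{m=4}^{j-2}(j-1-m)\delta_m.$$

Cauchy–Schwarz, with these coefficients as weights, gives

$$T\le0.0016\Big((x_1+\delta_0)^2+\delta_1^2+\delta_2^2+\delta_3^2+\sum_{m\ge4}4^{4-m}\delta_m^2\Big).$$

It remains to use $(x_1+\delta_0)^2\le5x_1^2+1.25\delta_0^2$. ∎

## 6. Estimates for the phases: the potential

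Set $V_k=0.098$ if $k=0$ or if the step $k$ is bad. At the $n$th step of a run, set

$$V_k=\begin{cases}v_0\delta_0+0.02(\delta_0)_+^2+e_1,&n=1,\\[2pt] \sum_{m\ge0}v_m\delta_m+H(\delta_0)+0.012(\delta_1)_+^2+\sum_{m\ge1}t_m\delta_m^2+e_n,&n\ge2,\end{cases}$$

where $t_m=\sum_{i>m}\eta_i$. In particular, $t_1<0.00634$. Completing squares with the help of (2.2), and using $e_1\ge0.028\theta^2$, we find at every good step that

$$V_k\ge v_0\delta_0+H(\delta_0)-0.00175\ge-0.0109.\tag{6.1}$$

Inside a run, the increments satisfy

$$V_k-V_{k-1}\le\sum_m\ell_m\delta_m+H(\delta_0)+t_1(\delta_1)_-^2-0.0158\qquad(n=2),\tag{6.2}$$

$$\begin{aligned}V_k-V_{k-1}\le{}&\sum_m\ell_m\delta_m+H(\delta_0)-0.02(\delta_1)_-^2-0.012(\delta_2)_+^2\\&-\sum_{m\ge1}\eta_m\delta_m^2-(e_{n-1}-e_n)\qquad(n\ge3).\end{aligned}\tag{6.3}$$

By (2.2), we also have

$$\sum_{m\ge2}(\ell_m\delta_m-\eta_m\delta_m^2)-0.012(\delta_2)_+^2\le0.0023.\tag{6.4}$$

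**Proposition 6.1.** *If $k$ is the third or a later step of a run, then*

$$\sigma_k+V_k-V_{k-1}\le-c(\xi_k^2+\delta_0^2).$$

*At every other step, $\sigma_k+V_k-V_{k-1}\le-c$.*

*Proof.* At a good step, $v_0\delta_0+H(\delta_0)\le0.078$ by Lemma 5.2. With (6.1)–(6.4), this shows that $V_k-V_{k-1}\le0.1089$ at all steps. We are therefore done when $\sigma_k=-0.109$, and by (3.5) this covers all bad steps.

It remains to estimate $F=\sum\varphi_j+V_k-V_{k-1}$ at a good step.

*1. A fresh start: $k=1$, or the step $k-1$ is bad.* By (3.5) and (5.4),

$$F\le U+e_1+0.0576-0.098\le-0.0003.$$

*2. A change of sign: the step $k-1$ is good and $\epsilon_{k-1}=-\epsilon_k$.* Write $|\chi_{k-1}|=\theta+\delta'$ and $x=y-|\chi_{k-1}|$. By (5.1),

$$F\le U+J(x)+0.0238-V_{k-1}.$$

If $|x|\le0.76$, then $J(x)\le-0.0569$. By (5.4) and (6.1), $F\le-0.0006$.

If $x\ge0.76$, then $u\ge x-y_*\ge-0.37$, and Lemma 5.1 gives $J(x)\le0.0426u+M(u)-0.036$. By (5.3), (5.4) and (6.1),

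$$F\le(\ell_1+0.0426)u-0.0007\le-0.0005.$$

If $x\le-0.76$, then $J(x)\le0.055(\theta+\delta'-y)-0.0988$. The last bound in (5.4) and the first bound in (6.1) give

$$F\le-0.0501+0.055\theta+(0.055-v_0)\delta'-H(\delta')\le-0.001.$$

*3. The outer range: $n\ge3$ and $x_3\notin[-0.75,1.5]$.* Let

$$\Psi(x)=J(x+y_*+\theta)+\ell_1x=G_3(x)+(\ell_1-s_3)x.$$

By (3.5), (5.6), (6.3) and (6.4),

$$F\le R+\Psi(x_3)+0.0076-0.0215(\delta_1)_-^2.\tag{6.5}$$

For $x_3\ge1.5$ we have $\Psi(x_3)\le0.0523-0.064$, so $F\le-0.003$.

Now let $x_3=-X$ with $X\ge0.75$. By (5.3) and the quadratic bound for $J$, the right side of (6.5) is at most

$$-0.057+0.043X+0.0204(X-y_*-\theta)^2-\min_{0\le b\le0.75}\big(0.027(X-0.34-b)_+^2+0.0215b^2\big).$$

The minimum is at least $0.0119(X-0.34)^2$. The resulting bound is convex in $X$. It is below $-0.0008$ at $X=0.75$ and below $-0.002$ at $X=2.1$.

For $X\ge2.1$ the minimum is attained at $b=0.75$. The expression is then concave and decreasing in $X$, and it is below $-0.005$ at $X=2.1$.

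*4. The second step of a run: $n=2$.* By (3.5), (5.6) and (6.2),

$$F\le R+\Psi(x_3)+t_1(\delta_1)_-^2-0.0105.$$

Since $(\delta_1)_-\le\theta$, this is smaller than the right side of (6.5). So the computation in case 3 applies when $x_3\notin[-0.75,1.5]$.

For $-0.75\le x_3\le0.27$, we have $\Psi(x_3)+t_1\theta^2\le0.0057+0.0036$.

For $0.27\le x_3\le1.5$, we have $\Psi(x_3)\le0.0098$. Also $M(u)\ge t_1(\delta_1)_-^2$, because $u=x_3-\delta_1$.

In both ranges, (5.3) gives $F\le-0.0001$.

*5. The inner range: $n\ge3$ and $-0.75\le x_3\le1.5$.* We claim that

$$G_3(x_3)+G_4(x_4)+0.0021(x_4-0.6)_+\le0.0076g_+^2.\tag{6.6}$$

For $x_4\le-1.5$, (3.5) gives $G_4(x_4)\le-0.009$. Together with Lemma 5.1, this shows that the terms involving $x_4$ are always at most $0.0038(x_4-0.7)_+^2$.

If $x_3\ge0$, then $x_4-0.7\le2(x_3-0.35)_++g_+$. By Cauchy–Schwarz,

$$0.0038(x_4-0.7)_+^2\le0.033(x_3-0.35)_+^2+0.0076g_+^2,$$

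and (6.6) follows.

If $x_3<0$, then $G_3(x_3)\le0.0085x_3^2<0.005$. This settles the case $x_4\le-1.5$. It also settles the case $x_4\ge0$, where $g=x_4+2|x_3|$. For $-1.5\le x_4\le0$ we have $2|x_3|\le|x_4|+g_+$, so

$$0.0085x_3^2\le0.003x_4^2+0.0076g_+^2.$$

This proves (6.6).

Finally, $0.008g_+^2\le0.012(\delta_2)_+^2+0.024(x_2)_-^2$. Combining this with (5.6), (6.3), (6.6) and Lemma 5.4, we bound $F$ by the left side of (5.2). ∎

## 7. Proof of Theorem 1.1

*Proof of Proposition 3.1.* First let the nodes lie on the unit circle. If the steps $k-1$ and $k$ belong to one run, then (3.3) reads

$$\zeta_k/\zeta_{k-1}=q^{\epsilon_k}\exp\big(i\epsilon_k(|\chi_k|-\theta+\xi_k-\xi_{k-1})\big).$$

Since $d_k\le9$ always, Proposition 6.1 implies

$$d_{N-k}\le C\sum_{i=k-2}^k(V_{i-1}-V_i-\sigma_i),\qquad 3\le k\le N.$$

Summing, and using (6.1), we get $\sum_{k\le N}\sigma_k\le C-cD_N$. Proposition 4.1 now gives $B_N\le Ce^{-cD_N}$.

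For nodes in the closed disc, let $Z_k$ be independent random points of the circle, distributed by harmonic measure from $z_k$. Then $Q_N(z)=\mathbb E\,Q_N(Z)$.

We claim that $\mathbb E\,d_k(Z)\ge c\,d_k(z)$. Harmonic measure from $z_i$ dominates $(1-|z_i|)/2$ times the uniform measure. The uniform average of $d_k$ in any one of its three variables is bounded below. Hence $\mathbb E\,d_k(Z)\ge c(1-|z_i|)$ for $i=k,k+1,k+2$. Since $\mathbb E|Z_i-z_i|^2=1-|z_i|^2$, the triangle inequality gives the claim.

Choose a residue class modulo $3$ that carries at least a third of $D_N(z)$. Along it the variables $d_k(Z)$ are independent and bounded. Therefore $\mathbb E\,e^{-cD_N(Z)}\le e^{-c'D_N(z)}$. ∎

Decrease $c$ so that $e^{9c}\le2$. On the space of sequences with norm $\|x\|=\sup_{j\ge0}2^{-j}|x_j|$, define

$$T_zx=\Big(-\sum_{j\ge1}\frac{z^j}{j!}x_{j-1},\ x_0,\ x_1,\dots\Big).$$

**Lemma 7.1.** *For any nodes in the closed unit disc, $\|T_{z_0}\cdots T_{z_{L-1}}\|\le Cr^{-L}e^{-cD_L}$.*

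*Proof.* Let $(f_m)$ be the image of $x$. Then $f_{L+j}=x_j$, and $\sum_{j\ge0}z_k^jf_{k+j}/j!=0$ for $k<L$. Splitting off the last factor in (3.1) gives

$$\sum_{k\le m}Q_k\frac{z_k^{m-k}}{(m-k)!}=0,\qquad m\ge1.$$

Multiply the $k$th equation for $(f_m)$ by $Q_k$ and sum over $k<L$. We obtain

$$f_0=-\sum_{k<L\le m}Q_k\frac{z_k^{m-k}}{(m-k)!}f_m.$$

By Proposition 3.1, $|Q_k|\le C2^{L-k}r^{-L}e^{-cD_L}$, which gives the required bound for $f_0$. The same argument for the nodes $z_i,z_{i+1},\dots$ bounds $2^{-i}|f_i|$ for $i<L$. For $i\ge L$ we have $2^{-i}|f_i|\le2^{-L}\|x\|$. ∎

*Proof of Theorem 1.1.* We prove (1.2) with $r$ in place of $W$. Since $re^{9c}<2$, we may assume that $\tau_a(f)<2$. Fix $\tau\in(\tau_a(f),2)$, and put

$$x^{(n)}=\big((n+j)!^af^{(n+j)}(0)\big)_{j\ge0}.$$

These vectors are nonzero, and $\|x^{(n)}\|=O(\tau^n)$.

For large $n$, the hypothesis says that $x^{(n)}=\tilde T_nx^{(n+1)}$. Here $\tilde T_n$ is obtained from $T_{z_n}$ by multiplying $z_n^j/j!$ by $\prod_{i<j}(1+\frac i{n+1})^{-a}$. This factor tends to $1$ as $n\to\infty$, and for $n\ge2$ it is at most $\prod_{i<j}(1+\frac i3)$. By dominated convergence, $\|\tilde T_n-T_{z_n}\|\to0$.

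Fix $L$. For all large $n$, Lemma 7.1 gives

$$\|x^{(n)}\|\le2Cr^{-L}e^{-c(D_{n+L}-D_n)}\|x^{(n+L)}\|.$$

Iterating this inequality, we find

$$\tau\ge(2C)^{-1/L}\,r\exp\big(c\limsup D_n/n\big).$$

Now let $L\to\infty$ and $\tau\downarrow\tau_a(f)$.

A nonzero polynomial cannot satisfy (1.1), so the case $a=0$ shows that $W\ge r$. Hence $W=r$, and (1.2) is proved. ∎

## 8. Proof of Theorem 1.2

*Necessity.* Take $a=0$ above, so that $\|x^{(n)}\|=O(W^n)$. By Lemma 7.1,

$$0<\|x^{(0)}\|\le CW^{-n}e^{-cD_n}\|x^{(n)}\|.$$

Hence $\sum d_k<\infty$. Consecutive terms $d_k$ and $d_{k+1}$ share a pair of nodes, and $q\ne\bar q$. So the minimizing sign is eventually constant, which gives (1.3).

*Sufficiency.* By conjugation, we may assume that the sign in (1.3) is $+$. For $n\ge n_0$ write

$$|z_n|=e^{-\rho_n},\qquad z_n/z_{n+1}=q\,e^{i\varepsilon_n+\rho_{n+1}-\rho_n},$$

with real sequences $\rho\in\ell^1$ and $\varepsilon\in\ell^2$. Their norms are small when $n_0$ is large.

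We look for numbers $f_n=f^{(n)}(0)$ with $z_nf_{n+1}/f_n=we^{u_n}$. Then

$$\frac{z_n^jf_{n+j}}{f_n}=q^{\binom j2}w^je^{X_{n,j}},\qquad X_{n,j}=\sum_{m=0}^{j-1}\big(u_{n+m}+\rho_{n+m}-\rho_n+i(j-1-m)\varepsilon_{n+m}\big).\tag{8.1}$$

The condition $f^{(n)}(z_n)=0$ becomes $\sum_jp_je^{X_{n,j}}=1$, that is,

$$\sum_jp_jX_{n,j}=-\sum_jp_j\big(e^{X_{n,j}}-1-X_{n,j}\big).\tag{8.2}$$

The part of the left side that involves $u$ is the identity plus an operator of norm at most $\sum(j-1)A_j<1/2$ on $\ell^2$. For $u,\rho,\varepsilon$ in the unit ball of $\ell^2$, we have

$$|\operatorname{Re}X_{n,j}|\le3j,\qquad \|X_{\cdot,j}\|_2\le Cj^2(\|u\|_2+\|\rho\|_2+\|\varepsilon\|_2).$$

The $p_j$ decay factorially. For large $n_0$, the contraction principle therefore gives a small solution $u\in\ell^2$, and the right side of (8.2) is summable in $n$.

Sum (8.2) over $n_0\le n\le N$. It follows that

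$$\Big(\sum_j jp_j\Big)\sum_{n\le N}u_n+i\Big(\sum_j\binom j2p_j\Big)\sum_{n\le N}\varepsilon_n$$

converges as $N\to\infty$. The ratio of the two bracketed sums is real by Lemma 2.1, so $\sum\operatorname{Re}u_n$ converges. Since $|f_{n+1}/f_n|=We^{\operatorname{Re}u_n+\rho_n}$, the sequence $W^{-n}|f_n|$ has a positive limit.

For $n<n_0$, define $f_n=-\sum_{j\ge1}z_n^jf_{n+j}/j!$ by descending induction. Then $f(z)=\sum f_nz^n/n!$ solves (1.1). The convergence of $f^{(n)}(z_nz)/f^{(n)}(0)$ to $E_q(wz)$ follows from (8.1) by dominated convergence.

*Uniqueness.* Let $\tilde f$ be another solution with $\tilde f^{(n)}(0)=O(W^n)$. For large $n$, the sequence $h_n=\tilde f^{(n)}(0)/f_n$ is bounded and satisfies

$$\sum_jp_je^{X_{n,j}}(h_{n+j}-h_n)=0.$$

The coefficients add up to $1$, and $\sum_j(j-1)|p_je^{X_{n,j}}|\le1/2$ for large $n$. Therefore

$$|h_{n+1}-h_n|\le\tfrac12\sup_{m>n}|h_{m+1}-h_m|.$$

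So $h_n$ is eventually equal to a constant $h$. The polynomial $\tilde f-hf$ satisfies (1.1), and hence it is zero. ∎
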